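\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{The point spectrum of the Neumann problem in a strip\\ with a box-shaped perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Neumann Laplacian in a unit strip with an attached box of length $2l$ and depth $\eps$. For all $\eps\le1$ and all $l$ we enumerate the eigenvalues in $(0,\pi^2)$. They have the exact form $(\pi m/2l)^2$ with integer $m$, which is no longer true for any $\eps>1$. The trapped modes found by Cardone, Durante and Nazarov for small $\eps$ exist for every $\eps>0$. We then prove that there is no eigenvalue in $[\pi^2,\infty)$ if $\eps$ is small and $\eps l^2\le T<t_*$, where $t_*=3.228\ldots$ is given by an explicit transcendental equation. This confirms a prediction of those authors about higher thresholds. The constant $t_*$ is optimal: solutions of a Pell equation produce waveguides with $\eps\to0$, $\eps l^2\to t_*$ and eigenvalues tending to $4\pi^2$.

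\medskip\noindent Keywords: acoustic waveguide, Neumann problem, embedded eigenvalues, box-shaped perturbation, higher thresholds, Pell equation.

\medskip\noindent MSC: 35P05, 35J05, 47A75, 11D09.
\end{abstract}

\section{Introduction}

\subsection{Formulation of the problem}

Let $\eps>0$, $l>0$ and $h=1+\eps$. We attach a box to the strip $\Pi=\R\times(0,1)$ and consider the problem
\begin{equation}\label{P}
-\Delta u=\lambda u\ \text{ in }\ \Pi_l^\eps=\Pi\cup\big((-l,l)\times(0,h)\big),\qquad \partial_nu=0\ \text{ on }\ \partial\Pi_l^\eps ,
\end{equation}
understood as an integral identity in $H^1(\Pi_l^\eps)$. The corresponding self-adjoint operator $A_l^\eps$ has continuous spectrum $[0,\infty)$, with thresholds $\pi^2n^2$. All its eigenvalues are positive and embedded, and its eigenfunctions are called trapped modes.

Cardone, Durante and Nazarov \cite{CDN} proved the following. For each $k\in\mathbb N=\{1,2,\dots\}$ and $\eps<\eps_k$ there is a length\footnote{The leading term is printed as $\pi k$ in \cite{CDN}. The equation from which it is obtained there is $\sin\pi l=0$, so it should read $k$.} $l_k(\eps)=k+O(\eps\ln^2\eps)$ for which $A_l^\eps$ has an eigenvalue close to $\pi^2$. This eigenvalue is the only one in $(0,\pi^2)$, and nearby lengths give none. In their Section 8.2 they predicted, without proof, that no eigenvalues appear near the thresholds $\pi^2n^2$ with $n\ge2$.

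Our results are stated in Section \ref{main}. Theorem \ref{A} removes the smallness of $\eps$: the length $l_k(\eps)$ exists for all $k$ and all $\eps>0$, and the eigenvalue is exactly $(\pi k/l_k(\eps))^2$. For $\eps\le1$ the theorem lists all eigenvalues in $(0,\pi^2)$ for all lengths.

Theorem \ref{B}, our central result, concerns the rest of the spectrum, with no upper bound on the frequency. It implies that
\begin{equation}\label{sharp}
\liminf_{\eps\to0}\ \inf\{\eps l^2:\ A_l^\eps\text{ has an eigenvalue in }[\pi^2,\infty)\}=t_*=3.228\ldots,
\end{equation}
where
\begin{equation}\label{tstar}
t_*=\frac{B_*^2(1+\tan^2B_*)}{8\pi^2},\qquad 2B_*\tan B_*-B_*^2=3\pi^2,\qquad 0<B_*<\frac\pi2 .
\end{equation}
Thus the prediction of \cite{CDN} holds for lengths up to order $\eps^{-1/2}$ and first fails at that order. In the setting of \cite{CDN}, the eigenvalue found there is the whole point spectrum.

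\subsection{Embedded eigenvalues}

The classical existence proof of Evans, Levitin and Vassiliev \cite{ELV} needs symmetry about the midline of the guide, which $\Pi_l^\eps$ lacks. The proof in \cite{CDN} uses the augmented scattering matrix of \cite{KN} and an asymptotic analysis in $\eps$. With the same matrix, Chesnel and Pagneux \cite{CP} obtained trapped modes for $\lambda=(\pi/l)^2<\pi^2$ and a sequence of large depths, under a non-degeneracy assumption on a limit scattering matrix; see also \cite{CP2}. Zhou, Lu and Lu \cite{ZLL} proved the existence of trapped modes for cavities joined to a sufficiently thin guide.

Rectangular cavities of finite size have been studied numerically \cite{HKN,LMPS,Dai}. Dai \cite{Dai} observed in his examples that the plane wave in the cavity is reflected as from a hard wall. He also argued heuristically that cancelling the radiation into $N$ channels takes $N+1$ waves in the cavity. Corollary \ref{cor} contains rigorous forms of both observations.

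We take as unknown the flux through the end of the box, as is usual in mode matching (see, e.g., \cite{PE}). For a trapped mode, the Fourier transform of this flux is divisible by a polynomial. Replacing that polynomial by another one gives test functions for which the problem has a definite sign. The way we choose the second polynomial is the standard sign-change argument for Chebyshev systems \cite{KS}. We also use two Diophantine theorems \cite{GX,Si}, stated in Section \ref{arith}.

\subsection{Structure of the paper}

Section \ref{S2} gives an exact criterion for trapped modes, and Section \ref{S3} estimates its coefficients. In Section \ref{S4} we construct the trapped modes and state the main results. Section \ref{S5} excludes short boxes and high frequencies. Section \ref{S6} completes the proof of Theorem \ref{B}. Section \ref{S7} treats deep boxes and says what remains open.

\section{The aperture problem and a criterion for trapped modes}\label{S2}

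\subsection{Reduction of the problem}

Write $\lambda=\pi^2\nu^2$ with $\nu>0$. It suffices to consider real eigenfunctions that are even or odd in $x$. We put $\tau=\coth$ in the even case and $\tau=\tanh$ in the odd case.

The transverse modes are $\cos n\pi y$ for $x>l$ and $\cos\pi\xi_jy$ for $|x|<l$, where $\xi_j=j/h$ and $n,j\ge0$. The numbers of non-decaying modes in these two regions are
\[
N=\lfloor\nu\rfloor+1,\qquad M=\lfloor\nu h\rfloor+1 .
\]
For $j<M$, $i\ge M$ and $n\ge N$ we set
\[
\beta_j=\pi\sqrt{\nu^2-\xi_j^2},\qquad \gamma_i=\pi\sqrt{\xi_i^2-\nu^2},\qquad \kappa_n=\pi\sqrt{n^2-\nu^2},
\]
and introduce the positive measure
\begin{equation}\label{mu}
\mu=\sum_{n\ge N}\frac2{\kappa_n}\,\delta_n+\sum_{i\ge M}\frac{2\tau(\gamma_il)}{h\gamma_i}\,\delta_{\xi_i}\qquad\text{on }(\nu,\infty).
\end{equation}

Let $X$ be the real dual of $H^{1/2}(0,1)$. For $f\in X$ put $\hat f(\xi)=\langle f,\cos\pi\xi y\rangle$, an even entire function of $\xi$. We use the norm $\|f\|^2=\sum_{n\ge0}(1+n)^{-1}\hat f(n)^2$. Let
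\[
X_N=\{f\in X:\hat f(n)=0\text{ for }0\le n<N\},\qquad q(\xi)=\prod_{n=0}^{N-1}(\xi^2-n^2).
\]
The form $\int\hat f^2d\mu$ is bounded on $X$, because restriction from $H^{1/2}(0,h)$ to $H^{1/2}(0,1)$ is bounded. It is coercive on $X_N$, because of the first sum in \eqref{mu}.

Even reflection identifies $X$ with the even elements of $H^{-1/2}(\R)$ supported in $[-1,1]$. The Paley--Wiener--Schwartz theorem therefore gives the following fact.
\begin{itemize}
\item[(D)] If $f\in X_N$ and $p$ is a real even polynomial of degree at most $2N$, then $\hat f/q$ is entire and $p\hat f/q=\hat\varphi$ for some $\varphi\in X$.
\end{itemize}

Put $\sigma_0=1$ and $\sigma_j=2$ for $j\ge1$.

\begin{lemma}\label{match}
Trapped modes of a given parity are in one-to-one correspondence with the non-zero pairs $(a,f)\in\R^M\times X_N$ such that
\begin{equation}\label{E1}
\sum_{j<M}a_j\hat\varphi(\xi_j)+\int\hat f\hat\varphi\,d\mu=0\qquad\text{for all }\varphi\in X
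\end{equation}
and, for each $j<M$, the equation $U_j''+\beta_j^2U_j=0$ has a solution of that parity with
\begin{equation}\label{E2}
U_j(l)=a_j,\qquad U_j'(l)=\sigma_jh^{-1}\hat f(\xi_j).
\end{equation}
\end{lemma}

\begin{proof}
Let $f=\partial_xu(l,\cdot)\in X$ be the flux through the aperture $\{l\}\times(0,1)$. Expand $u=\sum V_n(x)\cos n\pi y$ for $x>l$ and $u=\sum U_j(x)\cos\pi\xi_jy$ for $|x|<l$. The Neumann condition on $\{l\}\times(1,h)$ and the continuity of the flux give $V_n'(l)=\sigma_n\hat f(n)$ and $U_j'(l)=\sigma_jh^{-1}\hat f(\xi_j)$.

Square integrability means that $V_n=0$ for $n<N$, so that $f\in X_N$, and that $V_n(l)=-2\hat f(n)/\kappa_n$ for $n\ge N$. For $i\ge M$ we have $U_i(l)=2\tau(\gamma_il)\hat f(\xi_i)/(h\gamma_i)$. Hence \eqref{E1} says that the two traces of $u$ on the aperture agree. Conversely, for a pair $(a,f)$ as in the statement these series define $H^1$ solutions with matching traces and fluxes.
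\end{proof}

\subsection{Sign changes}

Zeros are discarded when we count the sign changes of a sequence.

\begin{lemma}\label{sign}
Let $(a,f)\in\R^M\times X_N$ be a non-zero solution of \eqref{E1}, and let $b_j=a_j\cdot(\hat f/q)(\xi_j)$. Then the sequence $b_0,\dots,b_{M-1},1$ has at least $N+1$ sign changes.
\end{lemma}

\begin{proof}
Suppose it has at most $N$. For each two consecutive non-zero entries of opposite sign, take the factor $\xi^2-\xi_j^2$, where $b_j$ is the left entry. Let $p$ be the product of these factors. Then $\deg p\le2N$, $b_jp(\xi_j)\ge0$ for all $j<M$, and $p/q>0$ on $(\nu,\infty)$. By (D) we may take $\hat\varphi=p\hat f/q$ in \eqref{E1}:
\[
\sum_{j<M}b_jp(\xi_j)+\int\frac pq\,\hat f^2\,d\mu=0 .
\]
So $\hat f(n)=0$ for all $n\ge N$, and $f=0$. Now \eqref{E1} says that $\sum a_j\cos\pi\xi_jy=0$ on $(0,1)$. Thus $a=0$, a contradiction.
\end{proof}

\begin{corollary}\label{cor}
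If $M=N$, then $\lambda$ is not an eigenvalue. If $M=N+1$ and $\lambda$ is an eigenvalue, then it is simple, the number $m=2\nu l$ is an integer, and the eigenfunction has the parity of $m$.
\end{corollary}

\begin{proof}
The sequence in Lemma \ref{sign} has at most $M$ sign changes, so $M\ge N+1$. If $M=N+1$, every non-zero solution of \eqref{E1} has $a_j\ne0$ for all $j$. Hence, for each parity, the solutions form a space of dimension at most one. Since $\hat f(0)=0$, condition \eqref{E2} gives $U_0'(l)=0\ne U_0(l)$. This means $\sin\pi\nu l=0$ in the even case and $\cos\pi\nu l=0$ in the odd case. The two cases exclude each other.
\end{proof}

\subsection{A criterion for trapped modes}

Assume that
\begin{equation}\label{regime}
M=N+1,\qquad (N-1)\eps<1 .
\end{equation}
Then $j-1<\xi_j<j$ for $1\le j\le N$. For these $j$ we define
\begin{equation}\label{rho}
w_j(\xi)=\frac1{q(\xi)}\prod_{0\le i\le N,\ i\ne j}(\xi^2-\xi_i^2),\qquad
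\rho_j=\frac2h\,w_j(\xi_j)\sup_{0\ne g\in X_N}\frac{\hat g(\xi_j)^2}{\int w_j\hat g^2\,d\mu}.
\end{equation}
On the support of $\mu$ the function $w_j$ lies between two positive constants. Also $w_j(\xi_j)>0$, because its numerator and its denominator each have $N-j$ negative factors. Hence $0<\rho_j<\infty$.

\begin{theorem}\label{crit}
Under \eqref{regime}, $\lambda$ is an eigenvalue if and only if $m=2\nu l\in\mathbb N$ and
\begin{equation}\label{C}
\beta_j>0,\qquad \beta_j\tan(\beta_jl-\pi m/2)=\rho_j\qquad(j=1,\dots,N),
\end{equation}
where $\rho_j$ is computed for the parity of $m$.
\end{theorem}

\begin{proof}
Equation \eqref{E1} has a non-zero solution. Indeed, the tests $\varphi\in X_N$ determine $f$ as a linear function of $a\in\R^{N+1}$, and the remaining tests impose $N$ linear conditions on $a$. By Lemma \ref{sign}, all $a_j$ are non-zero.

For $g\in X_N$, (D) allows the test function with $\hat\varphi=w_j\hat g$. It vanishes at all $\xi_i$ with $i\le N$, $i\neq j$, so
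\[
a_jw_j(\xi_j)\hat g(\xi_j)+\int w_j\hat f\hat g\,d\mu=0 .
\]
Thus $f$ is $-a_jw_j(\xi_j)$ times the Riesz representative of $g\mapsto\hat g(\xi_j)$ for the scalar product $\int w_j\hat f\hat g\,d\mu$. Evaluating at $\xi_j$ gives
\begin{equation}\label{robin}
2h^{-1}\hat f(\xi_j)=-\rho_ja_j .
\end{equation}
Condition \eqref{E2} for $j=0$ says that $m$ is an integer of the given parity. For $j\ge1$ it says that $U_j'(l)/U_j(l)=-\rho_j$. This is impossible if $\beta_j=0$, since then $U_j$ is a multiple of $1$ or of $x$. Otherwise $U_j$ is a multiple of $\cos(\beta_jx-\pi m/2)$, and we obtain \eqref{C}.
\end{proof}

\section{Asymptotics of the coefficients in the criterion}\label{S3}

\subsection{Continuity and an upper bound}\label{cont}

As long as $M$, $N$ and the parity do not change, the supremum in \eqref{rho} is continuous in $(\nu,1/l,\eps)$, also at $1/l=0$. To see that it is lower semicontinuous, restrict it to finite cosine sums $g$. For these $\hat g(\xi)=O(1/\xi)$, so each quotient is continuous. For upper semicontinuity, normalize the maximizers by $\int w_j\hat g^2d\mu=1$. They are bounded in $X$, so along a subsequence they converge weakly and their transforms converge locally uniformly. Fatou's lemma then applies to the denominator.

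The cosine expansion of $g\in X_N$ gives
\begin{equation}\label{interp}
\hat g(\xi)=\frac{2\xi\sin\pi\xi}{\pi}\sum_{n\ge N}\frac{(-1)^n\hat g(n)}{\xi^2-n^2}.
\end{equation}
Drop the second sum in \eqref{mu} and apply the Cauchy--Schwarz inequality to \eqref{interp}. This yields
\begin{equation}\label{up}
\rho_j\le\sum_{n\ge N}c_{jn}\kappa_n,\qquad
c_{jn}=\frac{4\xi_j^2\sin^2(\pi\xi_j)\,w_j(\xi_j)}{\pi^2h\,w_j(n)\,(n^2-\xi_j^2)^2}.
\end{equation}

\subsection{Shallow boxes}

Write $\kappa=\kappa_N$ and note that
\begin{equation}\label{circle}
\beta_N^2+\kappa^2=\pi^2N^2(1-h^{-2})\le2\pi^2N^2\eps .
\end{equation}

\begin{lemma}\label{asy}
Assume \eqref{regime} and $l\ge1/100$.

(a) For fixed $N$ and small $\eps$, with positive constants depending only on $N$,
\[
\rho_N=\kappa(1+O(\eps))+O(\eps^2),\qquad c\eps\le\rho_j-\frac{j^2}{N^2}\,\kappa\le C\eps\quad(1\le j<N).
\]

(b) There are absolute constants $C,\eps_1>0$ such that $\rho_j\le C(\sqrt\eps/N+\eps)$ whenever $N\ge4$, $j\le3$ and $\eps<\eps_1$.
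\end{lemma}

\begin{proof}
(a) Write $\simeq$ for equality up to a factor $1+O(\eps)$. We have $\sin^2\pi\xi_j\simeq\pi^2j^2\eps^2$ and $j^2-\xi_j^2\simeq2j^2\eps$. Further, $w_N(\xi_N)\simeq w_N(N)\simeq1$, while for $j<N$
\[
w_j(\xi_j)\simeq\frac{N^2-j^2}{2j^2\eps},\qquad w_j(N)\simeq\frac{2N^2\eps}{N^2-j^2}.
\]
For $\xi\ge N+1/2$, all $w_j(\xi)$ lie between two positive constants. Consequently $c_{jN}\simeq j^2/N^2$ for $j\le N$. For $n>N$, the coefficient $c_{jn}$ is comparable to $\eps n^{-4}$ if $j<N$, and to $\eps^2n^{-4}$ if $j=N$. Since $\kappa=O(\sqrt\eps)$, the upper bounds follow from \eqref{up}.

For the lower bounds take $g=2\alpha\cos N\pi y+2\alpha'\cos(N+1)\pi y$ in \eqref{rho}. For $i\ge N+1$ we have $\gamma_i\ge ci$, $\tau(\gamma_il)\le C$ and
\[
|\hat g(\xi_i)|\le Ci^{-1}\big(|\alpha\sin\pi\xi_i|+|\alpha'|\big),\qquad \sin^2\pi\xi_i\le(\pi i\eps)^{3/2}.
\]
Since $w_j(N)/\kappa\ge c\sqrt\eps$, it follows that
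\[
\int w_j\hat g^2d\mu\le\Big(\frac{2w_j(N)}\kappa+C\eps^{3/2}\Big)\alpha^2+C\alpha'^2
\le\frac{2w_j(N)}\kappa(1+C\eps)\alpha^2+C\alpha'^2 .
\]
Optimizing in $\alpha,\alpha'$ by means of \eqref{interp} gives $\rho_j\ge(1-C\eps)c_{jN}\kappa+c\,c_{j,N+1}$. This proves (a).

(b) In the product
\[
w_j(\xi_j)=\frac{\xi_N^2-\xi_j^2}{j^2-\xi_j^2}\prod_{1\le i<N,\ i\ne j}\frac{\xi_j^2-\xi_i^2}{\xi_j^2-i^2}
\]
the factors with $i>j$ lie in $(0,1)$, and the at most two factors with $i<j$ are bounded. So $w_j(\xi_j)\le CN^2/\eps$. For $n\ge N$ we also have
\[
w_j(n)=\frac{n^2-\xi_N^2}{n^2-\xi_j^2}\prod_{i=1}^{N-1}\frac{n^2-\xi_i^2}{n^2-i^2}\ge\frac{n^2-\xi_N^2}{n^2-\xi_j^2},\qquad \kappa_n\le\pi\sqrt{n^2-\xi_N^2}.
\]
Hence $c_{jn}\kappa_n\le C\eps N^2n^{-2}(n^2-\xi_N^2)^{-1/2}$. The term $n=N$ is at most $C\sqrt\eps/N$. The other terms sum to at most $C\eps\int_N^\infty N^2\xi^{-2}(\xi^2-N^2)^{-1/2}d\xi=C\eps$.
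\end{proof}

\section{Detection of trapped modes}\label{S4}

\subsection{Solving the equation below the threshold $\pi^2$}\label{low}

Let $\eps>0$ be arbitrary. Put $h_*=\min\{h,2\}$ and $Z_m=m\sqrt{1-h_*^{-2}}$. For $\nu<1/h$ we have $M=N=1$, so there is no eigenvalue. For $1/h\le\nu<h_*/h$ we have $N=1$, $M=2$, $w_1=1$, and Theorem \ref{crit} applies.

Fix $m\in\mathbb N$ and put $\nu=m/2l$. As $l$ decreases through the admissible range, the variable
\[
z=2\beta_1l/\pi=\sqrt{m^2-4l^2/h^2}
\]
increases through $[0,Z_m)$. Equation \eqref{C} becomes
\begin{equation}\label{one}
\frac{\pi z}2\tan\frac{\pi(z-m)}2=R_m(z),\qquad R_m(z):=l\rho_1=\frac2h\sup_g\frac{\hat g(\xi_1)^2}{l^{-1}\int\hat g^2d\mu}.
\end{equation}
The products $\kappa_nl=\pi\sqrt{n^2l^2-m^2/4}$ and $\gamma_il=\pi\sqrt{\xi_i^2l^2-m^2/4}$ increase with $l$, and the function $\tau(t)/t$ decreases. So the atoms of $\mu/l$ decrease with $l$. Therefore $R_m$ is positive, continuous and non-increasing in $z$.

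The left side of \eqref{one} is positive only on the intervals $(s,s+1)$ with integer $s\ge0$, $s\equiv m\pmod2$. On each of them it increases from $0$ to $\infty$. Such an interval therefore contains exactly one root if $s+1\le Z_m$, and none if $s\ge Z_m$. If $s<Z_m<s+1$, it contains one root when
\begin{equation}\label{last}
\frac{\pi Z_m}2\tan\frac{\pi(Z_m-s)}2>R_m(Z_m-0),
\end{equation}
and none otherwise.

We claim that there is always a root for $m=2k$ and $s=0$. Only the case $Z_m<1$ needs checking. Then $h<2$, and $z\to Z_m$ means $l\to k$ and $\nu\to1$. The left side of \eqref{last} is at least $(\pi Z_m/2)^2=\pi^2k^2(1-\xi_1^2)$. In \eqref{up} we have $\kappa_1\to0$ and $|\sin\pi\xi_1|\le\pi(1-\xi_1)$. So the right side is at most
\[
4\pi k(1-\xi_1)^2\sum_{n\ge2}(n^2-1)^{-3/2}\le\sqrt3\,\pi k(1-\xi_1)^2<\pi^2k^2(1-\xi_1^2),
\]
which proves the claim.

Now fix $k$ and let $\eps\to0$ along this root. Since $k<l<hk$ and $\beta_1^2=O(\eps)$, we have $\beta_1\tan\beta_1l=k\beta_1^2+O(\eps^2)$. By \eqref{C} and Lemma \ref{asy}(a), $\kappa=k\beta_1^2+O(\eps^2)$. Then \eqref{circle} gives $\kappa=2\pi^2k\eps+O(\eps^2)$. As $\lambda=\pi^2-\kappa^2$ and $l=k/\nu$, we obtain
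\begin{equation}\label{expan}
l=k+2\pi^2k^3\eps^2+O(\eps^3),\qquad \lambda=\pi^2-4\pi^4k^2\eps^2+O(\eps^3).
\end{equation}

\subsection{Solving the system near the threshold $4\pi^2$}\label{pell}

Let $\mathcal T$ be the set of the numbers $(B^2+K^2)/8\pi^2$, where $B,K>0$ satisfy
\begin{equation}\label{T}
K=B\tan(B-\pi m/2),\qquad B^2-2K=\pi^2\big(m_1^2-\tfrac34m^2\big)
\end{equation}
for some integers $m\ge1$ and $m_1\ge0$ of equal parity.

Let $(B_0,K_0)$ be such a solution, and put $r=4m_1^2-3m^2$. The map $(m,m_1)\mapsto(7m+8m_1,\,6m+7m_1)$ preserves $r$ and the parities. So we may let $m\to\infty$ without changing \eqref{T}. For $(B,K)$ in a small closed disk centred at $(B_0,K_0)$, define $l,h,\nu$ by
\[
l^2=\frac{m^2}{16}+\frac{K^2}{4\pi^2},\qquad \frac{l^2}{h^2}=\frac{m^2}{16}-\frac{B^2}{4\pi^2},\qquad \nu=\frac m{2l}.
\]
As $m\to\infty$ we have $\eps\to0$, $\nu\to2$ and $\eps l^2\to(B^2+K^2)/8\pi^2$. For large $m$ we have $N=2$, $M=3$ and
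\[
\beta_2l=B,\qquad \kappa_2l=K,\qquad (2\beta_1l/\pi)^2=m_1^2+B^2/\pi^2-r/4 .
\]
The last identity shows that $\beta_1l\tan(\beta_1l-\pi m/2)\to(B^2-\pi^2r/4)/8$. By Lemma \ref{asy}(a), $l\rho_1\to K/4$ and $l\rho_2\to K$. Hence the continuous map with components $l\beta_j\tan(\beta_jl-\pi m/2)-l\rho_j$, $j=1,2$, converges uniformly on the disk to
\[
(B,K)\mapsto\Big(\tfrac18\big(B^2-\pi^2r/4-2K\big),\ B\tan(B-\pi m/2)-K\Big).
\]
The limit map vanishes at $(B_0,K_0)$. Its Jacobian there is non-zero, because the derivative of $B\tan(B-\pi m/2)$ at $B_0$ exceeds $B_0$. By the stability of the Brouwer degree, for large $m$ the system \eqref{C} has solutions $(B,K)$ tending to $(B_0,K_0)$. By Theorem \ref{crit} they give trapped modes.

\subsection{The main results}\label{main}

Section \ref{low} and Corollary \ref{cor} prove the first theorem.

\begin{theorem}\label{A}
Let $\eps>0$ and $\lambda_\dagger=\pi^2\min\{1,4/h^2\}$, so that $\lambda_\dagger=\pi^2$ for $\eps\le1$. Consider the pairs of integers $(m,s)$ with $m\ge1$, $0\le s<Z_m$ and $s\equiv m\pmod 2$, such that either $s+1\le Z_m$ or \eqref{last} holds. To each pair there corresponds one length $l_{m,s}$, with
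\[
\tfrac h2\sqrt{m^2-(s+1)^2}<l_{m,s}<\tfrac h2\sqrt{m^2-s^2}.
\]
A number $\lambda\in(0,\lambda_\dagger)$ is an eigenvalue of $A_l^\eps$ if and only if, for one of these pairs,
\[
l=l_{m,s}\quad\text{and}\quad\lambda=(\pi m/2l)^2 .
\]
These eigenvalues are simple, and the eigenfunction has the parity of $m$. For every $k\in\mathbb N$ and every $\eps>0$ the pair $(2k,0)$ occurs. For fixed $k$ and $\eps\to0$, the length $l_k(\eps)=l_{2k,0}$ and its eigenvalue satisfy \eqref{expan}.
\end{theorem}

\begin{theorem}\label{B}
(i) Let $\eps_i\to0$ and $\eps_il_i^2\to t<\infty$, and let $A_{l_i}^{\eps_i}$ have an eigenvalue $\lambda_i\ge\pi^2$. Then $\lambda_i\to4\pi^2$ and $t\in\mathcal T$.

(ii) Every $t\in\mathcal T$ arises from such a sequence.

(iii) The least element of $\mathcal T$ is the number $t_*=3.228\ldots$ defined in \eqref{tstar}.
\end{theorem}

Part (ii) was proved in Section \ref{pell}. Parts (i) and (iii) are proved in the next two sections. Together they give \eqref{sharp} and the following statement.

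\begin{corollary}\label{whole}
(a) For each $T<t_*$ there is $\eps_T>0$ such that $A_l^\eps$ has no eigenvalue in $[\pi^2,\infty)$ when $\eps<\eps_T$ and $\eps l^2\le T$. This is false for every $T>t_*$.

(b) There is an absolute constant $\eps_0>0$ with the following property. If $\eps<\eps_0$ and $8\eps l^2\le1$, the point spectrum of $A_l^\eps$ is empty unless $l=l_k(\eps)$ for some $k$. In that case it consists of the single simple eigenvalue $(\pi k/l)^2$.
\end{corollary}

\begin{proof}
Part (a) follows from Theorem \ref{B} by compactness. For (b), take $\eps_0=\min\{1,\eps_{1/8}\}$. Every eigenvalue then lies in $(0,\pi^2)$ and has $z=2\beta_1l/\pi<\sqrt{8\eps l^2}\le1$. So $s=0$ and $m$ is even. For fixed $l$, the function $\beta_1\tan\beta_1l$ increases with $\nu$ in this range. The coefficient $\rho_1$ does not increase, since the atoms of $\mu$ grow with $\nu$. So there is at most one eigenvalue.
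\end{proof}

\section{Absence of trapped modes}\label{S5}

\subsection{Short boxes}

Here we divide the flux through the mouth of the box instead of the flux through its end.

\begin{proposition}\label{short}
If $l\le1/100$, then $A_l^\eps$ has no eigenvalues, for any $\eps>0$.
\end{proposition}

\begin{proof}
Let $u$ be a real eigenfunction, and let $g\in H^{-1/2}(\R)$ be the trace of $\partial_yu$ on $y=1$, taken from $\Pi$. It is supported in $[-l,l]$. A tilde denotes the Fourier transform in $x$. Writing $u=\sum u_n(x)\cos n\pi y$ in $\Pi$, we find
\[
\big(\eta^2+\pi^2(n^2-\nu^2)\big)\tilde u_n=(-1)^n\sigma_n\tilde g,\qquad
\tilde u(\eta,1)=\Phi\tilde g,\quad \Phi(\eta)=\sum_{n\ge0}\frac{\sigma_n}{\eta^2+\pi^2(n^2-\nu^2)}.
\]
Since $\tilde u_n\in L^2$, the entire function $\tilde g$ is divisible by $Q(\eta)=\prod_{n<N}(\eta^2+\pi^2(n^2-\nu^2))$. Thus $\tilde g=Q\tilde G$, where $G\in H^{2N-1/2}(\R)$ is real and supported in $[-l,l]$.

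Let $\eta_i=\pi i/2l$ and $\chi_i(x)=\cos\eta_i(x+l)$ for $i\ge0$. Put $I=\lfloor2\nu l\rfloor\le N-1$ and
\[
P(\eta)=\eta^{2(N-I)}\prod_{i=1}^I(\eta^2-\eta_i^2),\qquad \varphi=P(-\mathrm i\partial_x)G .
\]
Then $\varphi\in H^{-1/2}(\R)$ is supported in $[-l,l]$. We have $\langle\varphi,\chi_i\rangle=0$ if $\eta_i\le\pi\nu$. If $\eta_i>\pi\nu$, then $\langle\varphi,\chi_i\rangle$ is a positive multiple of $\langle g,\chi_i\rangle$.

In the box $(-l,l)\times(1,h)$ write $u=\sum v_i(y)\chi_i(x)$. For $\eta_i>\pi\nu$, Green's formula gives
\[
-v_i(1)\langle g,\chi_i\rangle=l\int_1^h\big(v_i'^2+(\eta_i^2-\lambda)v_i^2\big)dy\ge0 .
\]
Hence $\langle\varphi,u(\cdot,1)\rangle\le0$. By Plancherel's formula this reads
\begin{equation}\label{neg}
\int_\R PQ\Phi\,|\tilde G|^2d\eta\le0 .
\end{equation}

Put $W=\pi N$ and $d=2N-1$. For $|\eta|>\pi\nu$ we have $PQ\Phi>0$. For $|\eta|\ge2W$, each of the $2N$ quadratic factors of $PQ$ is at least $\frac34\eta^2$, and $\Phi\ge\eta^{-2}$. So $PQ\Phi\ge(3/4)^{2N}\eta^{2d}$ there.

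For $|\eta|\le\pi\nu$, each factor has modulus at most $W^2$. Cancel the terms of $\Phi$ with $n<N$ against factors of $Q$, and combine the other terms with a factor $\eta^2$ of $P$. This gives
\[
|PQ\Phi|\le W^{2d}\Big(2N+2+\sum_{n>N}\frac{2N^2}{n^2-N^2}\Big)\le6N^2W^{2d}.
\]
Since $6N^2(4/3)^{2N}\le16^d$, inequality \eqref{neg} implies, in $L^2$ norms,
\[
\|G^{(d)}\|^2\le(4^d+16^d)W^{2d}\|G\|^2\le(5\pi d)^{2d}\|G\|^2 .
\]
On the other hand, Taylor's formula at $x=-l$ and Young's inequality give $\|G\|\le(2l)^d\|G^{(d)}\|/d!$. Hence $\|G\|\le(10\pi el)^d\|G\|$. As $10\pi e<100$, we get $G=0$. So $u=0$ in $\Pi$, and $u=0$ everywhere by analyticity.
\end{proof}

\subsection{High frequencies}

\begin{proposition}\label{high}
If $500\,\eps(1+l)^2\le l$, there is no eigenvalue with $\nu\eps\ge1$.
\end{proposition}

\begin{proof}
Suppose there is one, and let $b_j$ be as in Lemma \ref{sign}. Put $z_j=2\beta_jl/\pi=2l\sqrt{\nu^2-\xi_j^2}$. By \eqref{E2}, for $\xi_j<\nu$,
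\begin{equation}\label{bq}
b_jq(\xi_j)=h\sigma_j^{-1}U_j(l)U_j'(l)=\pm C_j\sin\pi z_j,\qquad C_j\ge0,
\end{equation}
where the sign depends only on the parity.

Let $\alpha=1/(4(1+l))$ and $J=\lfloor\alpha\nu h\rfloor$. The hypotheses give $\alpha\nu\ge2$, so $\alpha\nu/2\le\xi_J\le\alpha\nu$. For $0\le j<J$ we have $0<z_j-z_{j+1}\le2l\alpha(1-\alpha^2)^{-1/2}<1$. Moreover,
\[
z_0-z_J\ge\frac{l\xi_J^2}\nu\ge\frac{l\nu}{64(1+l)^2}\ge7\nu\eps .
\]
So for at least $7\nu\eps-1$ indices $j<J$ the interval $[z_{j+1},z_j]$ contains an integer. For these indices $\sin\pi z_j\,\sin\pi z_{j+1}\le0$.

Discard the indices for which $[j\eps/h,(j+1)\eps/h]$ contains an integer. Since $J\eps/h\le\nu\eps/4$, there are at most $\nu\eps/2+2$ of them, and at least $3\nu\eps$ indices remain. Recall that $\xi_j=j-j\eps/h$. For a remaining index, $\xi_j$ and $\xi_{j+1}$ are not integers, and exactly one integer lies between them. That integer is a simple zero of $q$. Hence $q(\xi_j)q(\xi_{j+1})<0$, and \eqref{bq} gives $b_jb_{j+1}\ge0$.

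We thus have at least $\frac32\nu\eps$ disjoint pairs $(b_j,b_{j+1})$ with non-negative product. One entry of each pair can be deleted without altering the number of sign changes. Lemma \ref{sign} now gives $N+1\le M-\frac32\nu\eps$. This contradicts $M-N=\lfloor\nu h\rfloor-\lfloor\nu\rfloor<\nu\eps+1$.
\end{proof}

\section{The uniqueness assertions above the threshold $\pi^2$}\label{S6}

\subsection{Arithmetic constraints}\label{arith}

We use two known results.
\begin{itemize}
\item[(GX)] If a quadratic polynomial $F\in\mathbb Z[x]$ takes square values at seven consecutive integers $n,\dots,n+6$ and $F(n)=F(n+6)$, then $F$ is the square of a polynomial \cite[Theorem 1]{GX}.
\item[(S)] If $F\in\mathbb Z[x]$ has degree at least three and only simple roots, then $y^2=F(x)$ has finitely many integer solutions \cite{Si}.
\end{itemize}

Take a sequence as in Theorem \ref{B}(i) and omit the index $i$. All assertions below hold far enough along the sequence. By Proposition \ref{short}, $l>1/100$. Hence $\eps(1+l)^2/l\to0$, and Proposition \ref{high} gives $\nu\eps<1$. So $M\le N+1$ and $(N-1)\eps<1$. By Corollary \ref{cor}, \eqref{regime} holds, and $N\ge2$ because $\nu\geq1$. Therefore $m=2\nu l$ is an integer and \eqref{C} holds.

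We first show that $N=2$. Passing to a subsequence, we may assume that $N$ is constant or tends to infinity. By \eqref{C}, for $1\le j\le N$,
\[
z_j:=\frac{2\beta_jl}\pi=m_j+\frac{2\theta_j}\pi,\qquad \theta_j=\arctan\frac{\rho_j}{\beta_j}\in\Big(0,\frac\pi2\Big),
\]
with integers $m_j\ge0$ of the parity of $m$. Put
\begin{equation}\label{Del}
\Delta_j=z_j^2-m_j^2=\frac8{\pi^2}\beta_jl\theta_j-\frac4{\pi^2}\theta_j^2,\qquad\text{so that}\qquad0<\Delta_j<\frac8{\pi^2}l\rho_j .
\end{equation}
Since $z_j^2=m^2-4j^2l^2/h^2$, the integer $D=m^2-m_1^2=4l^2/h^2+\Delta_1$ is positive, and
\begin{equation}\label{int}
m_j^2-(m^2-j^2D)=j^2\Delta_1-\Delta_j .
\end{equation}

If $N\to\infty$, Lemma \ref{asy}(b) and $l=O(\eps^{-1/2})$ give $\Delta_j\to0$ for $j\le3$. If $N$ is constant, put $B=\beta_Nl$ and $K=\kappa_Nl$. By \eqref{circle},
\begin{equation}\label{BK}
B^2+K^2\to2\pi^2N^2t .
\end{equation}
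For $j<N$ we then have $\beta_j\ge c$ and $\rho_j=O(\sqrt\eps)$. So Lemma \ref{asy}(a) gives
\begin{equation}\label{Del2}
\Delta_j=\frac8{\pi^2}l\rho_j+O(\eps)=\frac{8j^2}{\pi^2N^2}K+o(1).
\end{equation}
In both cases the integer \eqref{int} tends to zero for $j\le\min\{3,N-1\}$. Hence
\begin{equation}\label{squares}
m_j^2=m^2-j^2D\qquad\text{for }1\le j\le\min\{3,N-1\}.
\end{equation}
If $N\ge4$, the polynomial $m^2-Dx^2$ takes square values at $x=-3,\dots,3$. It is not a square, since $D>0$. This contradicts (GX).

So $N\in\{2,3\}$. By \eqref{Del2}, the integer $r=m^2-N^2D=N^2m_1^2-(N^2-1)m^2$ satisfies
\begin{equation}\label{r}
r=z_N^2-N^2\Delta_1=\frac4{\pi^2}(B^2-2K)+o(1).
\end{equation}
It is bounded, so we may assume that it is constant. It is non-zero, because $\sqrt3$ and $\sqrt8$ are irrational. Then \eqref{BK} and \eqref{r} give $t>0$. In particular $l\to\infty$ and $m\to\infty$.

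If $N=3$, then \eqref{squares} gives $9m_1^2=8m^2+r$ and $9m_2^2=5m^2+4r$. Hence
\[
(9m_1m_2)^2=(8m^2+r)(5m^2+4r).
\]
The quartic on the right has simple roots, so (S) contradicts $m\to\infty$. Therefore $N=2$ along the whole sequence. Since $2/h\le\nu<2$, we have $\lambda\to4\pi^2$.

\subsection{The limit values of $\eps l^2$}

Now $N=2$ and $r=4m_1^2-3m^2$. Lemma \ref{asy}(a) gives $4\rho_1-\rho_2\ge c\eps$. By \eqref{int}, \eqref{Del} and \eqref{Del2},
\[
m_2^2-r=4\Delta_1-\Delta_2\ge\frac8{\pi^2}\,l\,(4\rho_1-\rho_2)-C\eps\ge c\eps l-C\eps>0,
\]
because $l\to\infty$. Pass to a subsequence along which $m_2$ is constant and $(B,K,\theta_2)\to(B_0,K_0,\theta)$. Then $B_0=\pi m_2/2+\theta$, and \eqref{r} gives
\[
2K_0=B_0^2-\pi^2r/4\ge\pi^2(m_2^2-r)/4>0 .
\]
Since $B\sin\theta_2=l\rho_2\cos\theta_2$ and $l\rho_2\to K_0$, we also have $B_0\sin\theta=K_0\cos\theta$. This excludes $\theta=0$ and $\theta=\pi/2$. So $(B_0,K_0)$ solves \eqref{T}, and $t\in\mathcal T$ by \eqref{BK}. Theorem \ref{B}(i) is proved.

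\subsection{The least limit value}

The function $2B\tan B-B^2$ increases on $(0,\pi/2)$, and evaluating it gives $1.478<B_*<1.479$. With $K_*=B_*\tan B_*=(B_*^2+3\pi^2)/2$, the pair $(B_*,K_*)$ solves \eqref{T} for $m=2$, $m_1=0$. Also $254.88<B_*^2+K_*^2<254.95$, so $t_*=3.228\ldots\in\mathcal T$.

Let $(B,K)$ be any solution of \eqref{T} with $B^2+K^2\le255$. We show that $B=B_*$. Write $B=\pi s+\theta$, where $0<\theta<\pi/2$, $s\ge0$, and $2s$ is an integer of the parity of $m$. Put $E=s^2-m_1^2+\frac34m^2$. Then
\[
2B\tan\theta=2K=\pi^2E+2\pi s\theta+\theta^2 .
\]
As $\tan\theta>\theta$, we have $E>0$. If $m$ is odd, then $4E\equiv1-4+3\equiv0\pmod8$, so $E$ is an even integer. If $m$ is even, then $E\equiv s^2-(m/2)^2\not\equiv2\pmod4$. Since $\pi^2E/2<K<16$, there are three cases.

\emph{Case $E=1$.} Here $m$ is even. The number $s^2-1=m_1^2-3(m/2)^2$ is non-zero and is a square modulo $3$ and modulo $4$. This forces $s\ge5$. Then $B^2+K^2>25\pi^2+\pi^4/4>255$, which is excluded.

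\emph{Case $E=2$.} Here $m$ is odd and $K>\pi^2$. The number $(2s)^2-8=4m_1^2-3m^2$ is a square modulo $3$, so $3$ divides $2s$. If $s\ge9/2$, then $B^2+K^2>199+97$. If $s=3/2$, then $B<2\pi$ and $\tan\theta=K/B>\pi/2>\tan1$. So $\theta>1$, $B>5.7$ and $K>\pi^2+3\pi/2+1/2>15$. Again $B^2+K^2>255$.

\emph{Case $E=3$.} Here $s$ is an integer and $K>14.8$. So $B<6$, $\tan\theta>2$ and $\theta>1$. If $s\ge1$, then $K>14.8+\pi>16$, which is excluded. Hence $s=0$ and $2B\tan B-B^2=3\pi^2$, that is, $B=B_*$.

This completes the proof of Theorem \ref{B}.

\section{Deep boxes and concluding remarks}\label{S7}

\subsection{A second family of trapped modes}

The bound $\eps\le1$ for the description of the whole interval $(0,\pi^2)$ in Theorem \ref{A} cannot be improved.

\begin{proposition}
For every $\eps>1$ there are arbitrarily large $l$ for which $A_l^\eps$ has an eigenvalue in $(4\pi^2/h^2,\pi^2)$ that is not of the form $(\pi m/2l)^2$ with $m\in\mathbb N$.
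\end{proposition}

\begin{proof}
Take the even parity and $2/h\le\nu<\min\{1,3/h\}$, so that $N=1$ and $M=3$. The dimension count in the proof of Theorem \ref{crit} gives a non-zero solution of \eqref{E1} with $a_0=0$. Put $w_1=1-\xi_2^2/\xi^2$ and $w_2=1-\xi_1^2/\xi^2$, and define $\rho_1<0<\rho_2$ by the second formula in \eqref{rho}. Testing with $w_j\hat g$ gives \eqref{robin} for $j=1,2$, as before. Condition \eqref{E2} for $j=0$ holds with $U_0=0$. So $\lambda$ is an eigenvalue if $\beta_j\tan\beta_jl=\rho_j$ for $j=1,2$.

For a large integer $n$ and $(B_1,B_2)\in[\pi n-\pi/2,\pi n]\times[0,\pi/2]$, define $l$ and $\nu$ by
\[
3\pi^2l^2/h^2=B_1^2-B_2^2,\qquad 3\pi^2\nu^2l^2=4B_1^2-B_2^2 .
\]
Then $\beta_jl=B_j$. As $n\to\infty$, we have $l\to\infty$, and $\nu\geq 2/h$ tends to $2/h$. The argument of Section \ref{cont} applies to the present $\rho_j$. So the map
\[
(B_1,B_2)\mapsto\Big(\pi n+\arctan\frac{l\rho_1}{B_1},\ \frac\pi2-\arctan\frac{B_2}{l\rho_2}\Big)
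\]
takes the rectangle continuously into itself. By Brouwer's theorem it has a fixed point. This point has $0<B_2<\pi/2$ and solves both equations.

By the same continuity, $\rho_1/\beta_1$ converges as $n\to\infty$. Hence $2\nu l=4n/\sqrt3+\mathrm{const}+o(1)$. Since $4/\sqrt3$ is not an integer, $2\nu l$ is not an integer for infinitely many $n$.
\end{proof}

\subsection{What remains open}

For $\eps>1$ we have not enumerated the eigenvalues in $[4\pi^2/h^2,\pi^2)$. Above $\pi^2$, Corollary \ref{cor} and Theorem \ref{crit} reduce the problem to scalar equations whenever $\lambda<\pi^2/\eps^2$, for any $l$, but we have analysed these equations only for $\eps\to0$ with $\eps l^2$ bounded. Finally, the proof gives no numerical value for $\eps_T$ in Corollary \ref{whole}.

\end{document}
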